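\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ga}{\mathbb G_{\mathrm a}}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\mf}{\mathfrak}
\newcommand{\mr}{\mathrm}
\newcommand{\on}{\operatorname}

\title[Cohomology rings of classical adjoint groups]{Hodge and singular cohomology rings of classifying stacks of classical adjoint groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be $\mr{PGL}_n$, $\mr{PSp}_{2n}$ or $\mr{PSO}_n$. We prove that the Hodge and de Rham cohomology rings of $BG$ over $\F_2$ are isomorphic to the mod $2$ cohomology ring of $BG(\C)$ if and only if $4\nmid n$ or $G$ is $\mr{PGL}_4$ or $\mr{PSO}_4$. In particular, this settles the symplectic case left open by Kubrak and Scavia. We also show that the underlying graded vector spaces agree whenever $8\nmid n$.
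\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a split reductive group over $\Z$ and let $p$ be a prime. There are three natural rings of mod $p$ characteristic classes for $G$: the singular cohomology $H^*_{\mr{sing}}(BG(\C);\F_p)$, the Hodge cohomology $H^*_{\mr H}(BG/\F_p)$, and the de Rham cohomology $H^*_{\mr{dR}}(BG/\F_p)$. Totaro \cite{Tot} showed that they are isomorphic if $p$ is not a torsion prime, and also for $\mr{SO}_n$ at $p=2$, but not for $\mr{Spin}_{11}$. Further examples were computed by Primozic \cite{Pri}. In general
\begin{equation}\label{ineq}
\dim H^i_{\mr H}(BG/\F_p)=\dim H^i_{\mr{dR}}(BG/\F_p)\ge \dim H^i_{\mr{sing}}(BG(\C);\F_p).
\end{equation}
The inequality is due to Kubrak and Prikhodko \cite{KP} (see also \cite{BL}), and the equality to Petrov \cite{Pet}.

Kubrak and Scavia \cite[Theorem 1.5]{KS}, building on Toda \cite{Tod}, proved that at $p=2$ the three rings are isomorphic for $\mr{PGL}_{4m+2}$ and $\mr{PSO}_{4m+2}$. For $\mr{PSp}_{4m+2}$ they obtained an isomorphism of graded vector spaces and left the multiplicative question open.

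\subsection*{Main results}
We decide the multiplicative question at $p=2$ for every classical adjoint group.

\begin{thm}\label{main}
Let $G$ be one of $\mr{PGL}_n$, $\mr{PSp}_{2n}$, $\mr{PSO}_n$. The graded rings $H^*_{\mr H}(BG/\F_2)$ and $H^*_{\mr{dR}}(BG/\F_2)$ are isomorphic. They are isomorphic to $H^*_{\mr{sing}}(BG(\C);\F_2)$ if and only if
\[4\nmid n,\qquad\text{or}\qquad G\in\{\mr{PGL}_4,\mr{PSO}_4\}.\]
In all other cases there is no graded isomorphism even after dividing by the nilradicals.
\end{thm}

The symplectic groups with $4\nmid n$ include both those of matrix size $4m+2$ and those of rank $4m+2$. The singular cohomology of the latter was studied in \cite{KM,Tod}, but its ring structure was not fully understood (see the comment after \cite[Theorem 1.5]{KS}). We determine it in Proposition \ref{psp}.

Additively, the comparison holds in a larger range.

\begin{thm}\label{additive}
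Let $G$ be one of $\mr{PGL}_n$, $\mr{PSp}_{2n}$, $\mr{PSO}_n$, with $8\nmid n$. Then, at $p=2$, equality holds in \eqref{ineq} for all $i$.
\end{thm}

Thus for $n=12,20,28,\dots$ the Hodge and singular cohomology rings have the same Poincar\'e series without being isomorphic, in all three families. We do not decide whether Theorem \ref{additive} extends to $8\mid n$.

The proofs fall into two parts.

\textit{Part 1. Isomorphisms.} We interpret the $E_2$ page of the Eilenberg--Moore spectral sequence as the cohomology of $\Ga$ acting on monic polynomials by translation. For $n\equiv4\pmod 8$ we compute it using a sheaf on $\mathbb P^1$. The computation is made in a family which also contains the orthogonal Hodge case (Section \ref{sec:add}). For $\mr{PSp}_{2n}$ with $4\nmid n$ we then describe both rings by the same invariant-theoretic data (Section \ref{sec:psp}).

\textit{Part 2. Non-isomorphisms.} Here we compute neither ring. The minimal primes in singular cohomology are known from Quillen's work \cite{Qui}. We construct minimal primes in Hodge cohomology from the Weyl group (Section \ref{sec:min}) and show that they have no topological counterpart (Section \ref{sec:non}).

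\section{Preliminaries}

Throughout, $k=\F_2$, $\cH(G)=H^*_{\mr H}(BG/k)$ and $\cA(G)=H^*_{\mr{sing}}(BG(\C);k)$. In topological arguments we freely use the compact forms $\mr{PU}(n)$, $\mr{PSp}(n)$, $\mr{PSO}(n)$.

\subsection{Hodge and de Rham cohomology}
By \cite[Theorem 2.4]{Tot}, $\cH(G)$ is the ring $H^*(G,\cO(\mf g))$, with $H^j(G,\on{Sym}^i\mf g^\vee)$ in degree $j+2i$. The next lemma is a multiplicative version of the equality in \eqref{ineq}.

\begin{lemma}\label{dr}
For every split connected reductive $G$, the graded rings $\cH(G)$ and $H^*_{\mr{dR}}(BG/k)$ are isomorphic.
\end{lemma}

\begin{proof}
Call a smooth stack $X$ pure if $H^j(X,\Omega^i)=0$ for $i\ne j$. Let $F^\bullet$ be the Hodge filtration on $R\Gamma_{\mr{dR}}(X)$. For pure $X$ both maps
\[R\Gamma_{\mr{dR}}(X)\longleftarrow\bigoplus_i\tau^{\le 2i}F^i\longrightarrow\bigoplus_i\on{gr}^i_F\]
are quasi-isomorphisms. They are natural maps of $E_\infty$-algebras, because the truncation $(\tau^{\le 2i})_i$ of graded complexes is lax symmetric monoidal.

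By smooth descent, it suffices to show that the terms $[(G/P)^s/P]$ of the \v Cech nerve of $BP\to BG$ are pure, where $P$ is a Borel subgroup. The stack $BP$ is pure by \cite[\S6]{Tot}. The Hodge cohomology of $(G/P)^s$ is spanned by cycle classes \cite[Proposition 7.1]{Tot}, so it is pure with trivial $P$-action. Filtering forms by their degree along the base gives the claim.
\end{proof}

\subsection{Cotor and translation of polynomials}
Let $R_n=k[w_1,\dots,w_n]$ be the coordinate ring of the space of polynomials $f=X^n+w_1X^{n-1}+\dots+w_n$. The group $\Ga=\on{Spec}k[a]$ acts by $f(X)\mapsto f(X+a)$. Put
\[I_n=R_n^{\Ga},\qquad C_n=H^*(\Ga,R_n),\qquad \overline C_n=H^*(\Ga,R_n/w_1)\quad(n\text{ even}).\]
Thus $I_n$ is the ring of translation invariant symmetric functions of the roots. We give $a$ weight $1$ and $w_i$ weight $i$, and write $C_n^j$ for the $j$-th cohomology group. Recall that $H^*(\Ga,k)=k[z_0,z_1,\dots]$, where $z_i\in H^1$ is the class of $a^{2^i}$.

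Let $K_s\subset\Ga$ be the kernel of $h=X^{2^s}+\sum_{i<s}D_iX^{2^i}$ over $k[D]=k[D_0,\dots,D_{s-1}]$. Then
\begin{equation}\label{Ks}
H^*(K_s,k[D])=k[D][z_0,\dots,z_{s-1}],\qquad z_s=\textstyle\sum_{i<s}D_iz_i .
\end{equation}
Indeed, the fibre at $D=0$ is $\alpha_{2^s}$, with cohomology $k[z_0,\dots,z_{s-1}]$. These classes lift, so the graded Nakayama lemma applies.

For a central extension $\tilde G$ of $G$ by $Z$, we use the multiplicative Eilenberg--Moore spectral sequence \cite[(4.1)]{Tod}
\begin{equation}\label{EM}
\on{Cotor}_{H^*(BZ)}(k,H^*(B\tilde G))\Rightarrow H^*(BG)
\end{equation}
in singular cohomology. We take $\tilde G=\mr{GL}_n,\mr{GSp}_{2n},\mr{SO}_n$. In each case $H^*(BZ)=\cO(\Ga)$. For $\mr{SO}_n$ with $n$ even, the $E_2$ page is $\overline C_n$, with weight one in degree $1$.

\begin{prop}\label{hodge}
There are isomorphisms of graded rings
\[\cH(\mr{PGL}_n)\simeq C_n,\qquad \cH(\mr{PSp}_{2n})\simeq k[\lambda,\mu]\otimes C_n,\qquad |\lambda|=2,\ |\mu|=3.\]
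Here a class of weight $w$ in $C^j_n$ has degree $j+2w$ in the first case and $j+4w$ in the second. These rings are also the $E_2$ pages of \eqref{EM}.
\end{prop}

\begin{proof}
Let $\tilde G$ be $\mr{GL}_n$ or $\mr{GSp}_{2n}$. As $2$ is not a torsion prime for $\tilde G$, both $\cH(\tilde G)$ and $\cA(\tilde G)$ are polynomial rings on generators in twice the fundamental degrees \cite[Theorem 9.2]{Tot}. For $\mr{GL}_n$ both are $R_n$.

For $\mr{GSp}_{2n}$, let $\lambda$ be the class of the multiplier. The Chern polynomial of the standard representation restricts on the maximal torus to
\[\prod_i(X+t_i)(X+t_i+\lambda)=f(X^2+\lambda X),\qquad f(Y)=\prod_i(Y+t_i^2+\lambda t_i).\]
The coefficients of $f$ are polynomials in $\lambda$ and the Chern classes. Comparing Poincar\'e series, both rings are $k[\lambda]\otimes R_n$, and $a\in\Ga$ acts on $f$ by translation by $a^2+\lambda a$.

In particular $H^{>0}(\tilde G,\cO(\tilde{\mf g}))=0$. Since $\tilde{\mf g}\to\mf g$ is an equivariant $\Ga$-torsor, we get
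\[\cH(G)=H^*(\tilde G,\cO(\mf g))=H^*(\tilde G\times\Ga,\cO(\tilde{\mf g}))=H^*(\Ga,\cH(\tilde G)).\]
This is the $E_2$ page of \eqref{EM}. In the symplectic case, apply the Hochschild--Serre spectral sequence to the map $a\mapsto a^2+\lambda a$ over $k[\lambda]$. By \eqref{Ks}, the cohomology of its kernel is polynomial on the restriction of the class $\mu$ of $a$. Hence multiplication $k[\lambda,\mu]\otimes C_n\to\cH(G)$ is an isomorphism.
\end{proof}

Write $n=qm$ with $q$ a power of $2$ and $m$ odd. Every monic $f$ of degree $n$ has a unique expansion
\begin{equation}\label{root}
f=g^m+h_2g^{m-2}+\dots+h_m,\qquad g\text{ monic of degree }q,\quad\deg h_i<q.
\end{equation}
Since $m$ is odd, $w_1,\dots,w_q$ determine $g$, and the $h_i$ are found by division. The polynomial $g$ is the approximate root of Abhyankar and Moh \cite{AM}, and \eqref{root} plays the role of Toda's decomposition lemma. The expansion commutes with translation. In particular, for $m$ odd, $C_m=I_m$ is a polynomial ring in $m-1$ variables.

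\begin{lemma}\label{two}
Let $n=2m$ with $m$ odd, and put $y=w_1$. Let $\rho\colon I_n\to k[y]\otimes I_m$ be restriction to the polynomials $F(X^2+yX)$, and let $Q\subset k[y]\otimes I_m$ be the subring generated by $y$ and all squares.
\begin{enumerate}
\item The image of $\rho$ is $Q$, and $C_n$ is the fibre product $I_n\times_QQ[z_0]$.
\item $I_n/(y)$ and $I_n/(y-1)$ are the invariants of $\alpha_2$ and $\Z/2$, respectively, acting on $k[\beta_i,\gamma_i]_{2\le i\le m}$ by $\gamma_i\mapsto\gamma_i+a\beta_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
In \eqref{root} write $h_i=\beta_iX+\gamma_i$. Translation adds $a^2+ya$ to the constant term of $g$. So Shapiro's lemma gives $C_n=H^*(K_1,k[y,\beta_i,\gamma_i])$, with $D_0=y$. For one pair of variables, $N=\gamma^2+y\beta\gamma$ is invariant and
\[k[y,\beta,\gamma]=k[y,N]\oplus\bigoplus_{j\ge0}k[y,N]\,\beta^j\{\beta,\gamma\},\qquad k[y]\{\beta,\gamma\}\simeq\cO(K_1).\]
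Hence $k[y,\beta_i,\gamma_i]$ is the sum of the trivial module $k[y,N_i]$ and a coinduced module. Its invariants therefore commute with base change, which gives (2).

Moreover $C_n^j=z_0^j\,k[y,N_i]$ for $j>0$. Restriction to $\beta_i=0$ is a ring map $C_n\to k[y,\gamma_i][z_0]$ which extends $\rho$ and maps $C^j_n$ isomorphically onto $z_0^jQ$ for $j>0$. This gives (1).
\end{proof}

\subsection{Elementary abelian subgroups}\label{ssec:ea}
For a finitely generated domain $R$, let $R^\dagger$ be the perfection of its normalization. For an elementary abelian $2$-subgroup $\Gamma$ of a compact Lie group $G$, put $\mf q_\Gamma=\ker(H^*(BG)\to H^*(\Gamma))$ and $W(\Gamma)=N(\Gamma)/C(\Gamma)$. We use the following results of Quillen \cite[\S\S10--11]{Qui}.
\begin{itemize}
\item $\mf q_{\Gamma'}\subset\mf q_\Gamma$ if and only if $\Gamma$ is conjugate to a subgroup of $\Gamma'$.
\item The minimal primes of $H^*(BG)$ are the $\mf q_\Gamma$ with $\Gamma$ maximal.
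\item $(H^*(BG)/\mf q_\Gamma)^\dagger$ is the perfection of $H^*(\Gamma)^{W(\Gamma)}$.
\end{itemize}

Let $\Delta_\ell=\{\pm1\}^\ell/\pm1$. Let $V_s\subset\mr{PU}(2^s)$ be the image of the $s$-th tensor power of the dihedral subgroup of order $8$ of $\mr O(2)$. Let $V'_s\subset\mr{PSp}(2^s)$ be obtained by tensoring further with the quaternion subgroup of $\mr{Sp}(1)$. Their ranks are $2s$ and $2s+2$. Write $\on{Aut}V$ for the symplectic group of the commutator form on $V_s$, or the orthogonal group of the squaring form on $V'_s$.

Every elementary abelian $2$-subgroup of $\mr{PU}(n)$, resp.\ $\mr{PSp}(n)$, is conjugate to a subgroup of some
\[\Gamma_s=V\times\Delta_{n/2^s},\qquad 2^s\mid n,\quad V=V_s,\text{ resp. }V=V_s';\]
see \cite{Gri} and \cite[\S2]{Yu}. If $n=2^{s+1}$, then $\Gamma_s\subsetneq\Gamma_{s+1}$. With $\ell=n/2^s$ we have
\[W(\Gamma_s)=\on{Hom}(V,\Delta_\ell)\rtimes(\on{Aut}V\times\Sigma_\ell).\]
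Indeed, the normalizer preserves the form, whose radical is $\Delta_\ell$, and permutes the weight spaces of $\{\pm1\}^\ell$. Conversely, the three factors are realized by block diagonal matrices with blocks lifting elements of $V$, by the normalizer of $V$, and by block permutations. It follows that
\begin{equation}\label{inv}
H^*(\Gamma_s)^{W(\Gamma_s)}=H^*(V)^{\on{Aut}V}\otimes I_\ell .
\end{equation}
Here $I_\ell$ is formed from the roots $P_V(\eta_i)$, where the $\eta_i$ are the coordinates of $\{\pm1\}^\ell$ and $P_V(X)=\prod_{\chi\in V^\vee}(X+\chi)$.

\section{The additive comparison}\label{sec:add}

\subsection{A family of group schemes of order four}
Fix an odd $m$ and let $\Lambda=k[\tau,u_2,u_3]$. Consider the finite flat $\Lambda$-group
\[K=\{(\epsilon,b)\in\Ga^2:\ \epsilon^2=\tau b,\ b^2=u_2b+u_3\epsilon\}.\]
It acts on $M=\Lambda\otimes k[e_0,e_1,e_2,e_3]^{\otimes(m-1)}$ through the action of $\Ga^2$ given on each factor by
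\[e_0\mapsto e_0,\quad e_1\mapsto e_1+\epsilon e_0,\quad e_2\mapsto e_2+be_0,\quad e_3\mapsto e_3+\epsilon e_2+be_1+\epsilon be_0 .\]
Apply \eqref{root} with $g=X^4+u_2X^2+u_3X+u_4$ and with each $h_i$ of the form $e_0X^3+e_1X^2+e_2X+e_3$. Shapiro's lemma gives
\begin{equation}\label{tau1}
\overline C_{4m}=H^*(K,M/(\tau-1)).
\end{equation}

Let $\zeta,z\in H^1(K,\Lambda)$ be the classes of $\epsilon,b$. Let $\cF$ be the sheaf on $\mathbb P^1_\Lambda=\on{Proj}\Lambda[\zeta,z]$ associated with $H^*(K,M)$.

\begin{prop}\label{family}
The $\Lambda$-module $H^*(K,M)$ is torsion-free, and $H^1(\cF(j))=0$ for $j\ge-1$. The map $H^j(K,M)\to H^0(\cF(j))$ is bijective for $j\ge1$ and surjective for $j=0$. The same statements hold over $\Lambda/(\tau-1)$.
\end{prop}

\begin{proof}
The argument is the same over both rings. We work in one polynomial degree of $M$ at a time.

The coalgebra $\cO(K)$ has basis $1,\epsilon,b,\epsilon b$. Its dual is the exterior algebra on the dual basis elements $D_\epsilon,D_b$. So $H^*(K,M)$ is the cohomology of $M[\zeta,z]$ with differential $d=\zeta D_\epsilon+zD_b$. The complex of sheaves $(M\otimes\cO(j),d)_{j\in\Z}$ has cohomology sheaves $\cF(j)$. Its hypercohomology $\mathbb H^j$ equals $H^j(K,M)$ for $j\ge1$ and is a quotient of $H^0(K,M)$ for $j=0$. There are also exact sequences
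\[0\to H^1(\cF(j-1))\to\mathbb H^j\to H^0(\cF(j))\to0.\]
Let $Y\subset\mathbb P^1_\Lambda$ be the divisor of $c=\tau z^3+u_2\zeta^2z+u_3\zeta^3$. It is integral and dominates $\on{Spec}\Lambda$. All the assertions follow once we show that $\cF$ is an iterated extension of sheaves $\cO$ and $\cO_Y(2i)$ with $i\ge1$.

Give $e_0,e_1,e_2,e_3$ the auxiliary degrees $0,1,1,2$. Write $d=d_1+d_2+\cdots$, where $d_r$ lowers this degree by $r$, and consider the resulting spectral sequence of sheaves. The operator $d_1$ is the derivation
\[e_3\mapsto\zeta e_2+ze_1,\qquad e_1\mapsto\zeta e_0,\qquad e_2\mapsto ze_0.\]
On one tensor factor, its homology is $\cO[e_3^2,e_1^2]$ where $\zeta\ne0$, and $\cO[e_3^2,e_2^2]$ where $z\ne0$. The two are glued by $z^2e_1^2=\zeta^2e_2^2$. So the homology of $d_1$ is $\on{Sym}(\cO\oplus\cO(2))^{\otimes(m-1)}$. In each factor $e_3^2$ generates $\cO$, and $e_1^2,e_2^2$ are the sections $\zeta^2,z^2$ of $\cO(2)$.

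On this homology, $d_2$ induces the derivation which kills $\cO(2)$ and sends $e_3^2$ to
\[\tau z\,e_2^2+(u_2z+u_3\zeta)\,e_1^2,\]
that is, to the section $c$ of $\cO(2)(1)$. This is $c$ times a Koszul differential. The next page is therefore the sum of $\cO[e_3^4]^{\otimes(m-1)}$ and sheaves $\cO_Y(2i)$ with $i\ge1$. The number of the latter is $(\nu_1-\nu_2)/2$, where $\nu_1$ is the rank of the homology of $d_1$ and $\nu_2$ is the rank of $\cO[e_3^4]^{\otimes(m-1)}$.

It remains to see that all later differentials vanish. They vanish on $\cO[e_3^4]^{\otimes(m-1)}$, because $e_3^4$ is the leading term of the norm of $e_3$, which is invariant. So the first nonzero one would be a map between sums of line bundles on $Y$. It would remain nonzero over the geometric generic point of $\Lambda$. The torsion of $\cF$ there would then have length less than $3(\nu_1-\nu_2)/2$.

Over that point, however, $K=(\Z/2)^2$ and $\langle e_0,\dots,e_3\rangle$ is the regular representation. So $M$ is a permutation module on monomials in suitable variables. Each of the three involutions fixes $\nu_1$ monomials, and $K$ fixes $\nu_2$. There are thus $3(\nu_1-\nu_2)/2$ orbits of size two, and each contributes a skyscraper summand of length one to $\cF$. This is a contradiction.
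\end{proof}

Let $n=4m$, and consider the exact sequence
\[C_n^j\xrightarrow{w_1}C_n^j\to\overline C{}^j_n\xrightarrow{\delta}C_n^{j+1}.\]
Its Bockstein $\partial$ is a derivation of $\overline C_n$. In $R_4$ translation sends $w_2$ to $w_2+aw_1$ and $w_3$ to $w_3+a^2w_1$. Hence $\partial u_2=z_0$, $\partial u_3=z_1$ and $\partial z_i=0$. Under \eqref{tau1} we have $\zeta=z_0$ and $z=z_1$.

\begin{lemma}\label{bock}
For $m$ odd, the map $C_{4m}^{j}\to\overline C{}^{j}_{4m}$ is injective for $j>0$. The ring $C_4$ is generated by $w_1,z_0,z_1,z_2$ and the invariants
\[\theta_4=w_2^2+w_1w_3,\qquad \theta_6=w_3^2+w_1w_2w_3+w_1^2w_4.\]
\end{lemma}

\begin{proof}
View $(\cF(j),\partial)$ as a complex of quasi-coherent sheaves on $\mathbb P^1_k$. It is exact, since $u_2/z_0$ and $u_3/z_1$ are contracting homotopies on the two charts. For $j\ge1$, the kernel of $\partial$ on $\cF(j-1)$ is a quotient of $\cF(j-2)$, so its $H^1$ vanishes. By Proposition \ref{family}, $\ker\partial=\on{im}\partial$ in $\overline C{}^j_n$. Hence $C_n^j=\on{im}\delta+w_1C_n^j$. Since $w_1\delta=0$, induction on the weight gives $w_1C^j_n=0$. This is the first claim.

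By \eqref{Ks}, $\overline C_4=k[w_2,w_3,z_0,z_1]$. The kernel of $\partial$ is generated by $w_2^2,w_3^2,z_0,z_1$ and $z_2=w_2z_1+w_3z_0$. These all lift to $C_4$, so they generate $C_4/w_1C_4$.
\end{proof}

\subsection{Degeneration}
Let $f$ be a monic polynomial of degree $n$ over an algebraically closed field $\Omega$, fixed by a finite subgroup $E\subset\Omega$. Evaluation at $(f,E)$ is a map $C_n\to H^*(E,\Omega)$. It is also defined on $\overline C_n$ if $w_1(f)=0$.

\begin{cor}\label{visible}
If $8\nmid n$, these evaluations are jointly injective on $C_n$. If $n\equiv4\pmod8$, they are jointly injective on $\overline C_n$.
\end{cor}

\begin{proof}
In cohomological degree $0$, take $E=0$. This settles odd $n$, and Lemma \ref{two} settles $n\equiv2\pmod4$. By Lemma \ref{bock} it remains to treat $\overline C_{4m}$.

By Proposition \ref{family} we may pass to the geometric generic point of $k[u_2,u_3]$, where $M$ is a permutation module on monomials. A nonzero class has a nonzero component on some orbit, with stabilizer $E$ say. Restrict the class to $E$ and to the fixed space of $E$ in $\on{Spec}M$. The orbits whose stabilizer does not contain $E$ give transfers from proper subgroups of $E$, which vanish. The $E$-invariant monomials stay linearly independent on the fixed space. So the restriction is nonzero.
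\end{proof}

\begin{prop}\label{collapse}
The spectral sequence \eqref{EM} degenerates at $E_2$ for $\mr{PU}(n)$ and $\mr{PSp}(n)$ when $8\nmid n$, and for $\mr{PSO}(n)$ when $n\equiv4\pmod8$. For $8\nmid n$, the ring $\cA(\mr{PSp}_{2n})$ is detected on the subgroups $\mr{PSp}(2^s)\times\Delta_{n/2^s}$.
\end{prop}

\begin{proof}
For $2^s\mid n$ put $\ell=n/2^s$. The map $(g,x)\mapsto\prod_{i=1}^{\ell}g(X+x_i)$, with $\deg g=2^s$ and $x_1=0$, induces
\[\pi_s\colon C_n\to C_{2^s}\otimes k[x_2,\dots,x_\ell].\]
A polynomial fixed by a group $E$ of order $2^s$ is a polynomial in $h=\prod_{e\in E}(X+e)$. It is therefore such a product, with $g-h$ constant. So every evaluation factors through some $\pi_s$, and the $\pi_s$ are jointly injective.

Restriction to $\mr{PU}(2^s)\times\Delta_\ell$ acts on $E_2$ pages as $\pi_s$ followed by the substitution $x_i=\eta_i^2$. Restriction to $\mr{PSp}(2^s)\times\Delta_\ell$ acts as $k[\lambda,\mu]\otimes\pi_s$ followed by $x_i=\eta_i^4+\lambda\eta_i^2$. Both substitutions are faithfully flat. In the same way, with $x_i=\eta_i$, the classes in $\overline C{}_{4m}^{>0}$ are detected on the subgroups $\mr{PO}(2)\times\Delta_{2m}$ and $\mr{PSO}(4)\times\Delta_m$ of $\mr{PSO}(4m)$. It therefore suffices to prove degeneration for the first factors of all these subgroups.

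For $\mr{PU}(2)=\mr{PSp}(1)=\mr{SO}(3)$, $\mr{PSp}(2)=\mr{SO}(5)$, $\mr{PO}(2)\simeq\mr O(2)$ and $\mr{PSO}(4)=\mr{SO}(3)^2$, the $E_2$ page is polynomial by \eqref{Ks} and has the Poincar\'e series of the abutment. For $\mr{PU}(4)=\mr{PSO}(6)$, use Proposition \ref{hodge} and \cite[Theorem 1.5]{KS}.

For $\mr{PSp}(4)$, the class $\lambda$ survives for degree reasons. The image of $H^*(\Ga,k)$ survives, because it comes from $K(\Z,3)$, whose cohomology is polynomial on classes of degrees $2^{i+1}+1$. Finally, consider the representation of $\mr{PSp}(4)$ on quaternionic Hermitian matrices. Its total Stiefel--Whitney class pulls back to $\prod_{i<j}(1+Y_i+Y_j)$ in $H^*(B\mr{Sp}(4))=R_4$, where the $Y_i$ are the roots. The weight one component of this class is $w_1$, and modulo $w_1$ the class equals $(1+w_2+w_3)^2$. By Lemma \ref{bock}, permanent cycles generate $E_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{additive}]
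For $\mr{PGL}_n$ and $\mr{PSp}_{2n}$, combine Propositions \ref{hodge} and \ref{collapse}. For $\mr{PSO}_n$ with $4\nmid n$, see \cite[Theorem 11.1]{Tot} and \cite[Theorem 1.5]{KS}.

Let $G=\mr{PSO}_{4m}$ with $m$ odd. We have $\cH(\mu_2)=k[\epsilon,b]/(\epsilon^2)=\cO(\alpha_2\times\Ga)$. So \cite[Theorem 1.3]{KS} gives a spectral sequence
\[H^*(\alpha_2\times\Ga,\cH(\mr{SO}_{4m}))\Rightarrow\cH(G).\]
By \cite[(7.1) and proof of Lemma 7.3]{KS}, the ring $\cH(\mr O_{4m})$ is polynomial on the coefficients of
\[F=\prod_{i=1}^{2m}(Y+s_iX+t_i)\pmod{X^2},\]
and the coaction is $s_i\mapsto s_i$, $t_i\mapsto t_i+b+\epsilon s_i$. In other words, $F\mapsto F(X+\epsilon,Y+b)$. One obtains $\cH(\mr{SO}_{4m})$ by setting the coefficient of $XY^{2m-1}$ to zero.

The expansion \eqref{root} applies to $F$, with $g=Y^2+u_2Y+u_3X+u_4$ and with each $h_i$ of the form $e_0XY+e_1Y+e_2X+e_3$. Hence the $E_2$ page above is $H^*(K,M/\tau)$.

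Give $\tau$ degree $0$. In each total degree, $M[\zeta,z]$ is finite free over $k[\tau]$, and its cohomology is torsion-free by Proposition \ref{family}. So the fibres at $\tau=0$ and $\tau=1$ have cohomology of the same dimension. By \eqref{tau1} and Proposition \ref{collapse}, $\dim\cH^i(G)\le\dim\cA^i(G)$. The reverse inequality is \eqref{ineq}.
\end{proof}

\section{The cohomology ring of $B\mr{PSp}_{2n}$}\label{sec:psp}

\begin{prop}\label{psp}
If $4\nmid n$, then $\cA(\mr{PSp}_{2n})\simeq k[v_2,v_3]\otimes C_n\simeq\cH(\mr{PSp}_{2n})$ as graded rings, where $|v_i|=i$.
\end{prop}

The ring $C_n$ is polynomial for odd $n$. For $n\equiv 2\pmod 4$ it is given by Lemma \ref{two}, and by generators and relations in \cite[\S6]{KS}.

\begin{proof}
By Theorem \ref{additive}, it suffices to embed $\cA=\cA(\mr{PSp}_{2n})$ in $k[v_2,v_3]\otimes C_n$ as a graded ring. The groups $V_0'$ and $V_1'$ are the diagonal subgroups of $\mr{SO}(3)$ and $\mr{SO}(5)$. Restriction identifies $H^*(B\mr{SO}(3))=k[v_2,v_3]$ and $H^*(B\mr{SO}(5))=k[v_2,\dots,v_5]$ with their rings of invariants, where the $v_i$ are the Stiefel--Whitney classes.

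If $n$ is odd, Proposition \ref{collapse} and \eqref{inv} embed $\cA$ in $k[v_2,v_3]\otimes I_n$, and we are done. If $n=2m$, they embed $\cA$ in $A_0\times A_1$, where
\[A_0=k[v_2,v_3]\otimes I_n,\qquad A_1=k[v_2,\dots,v_5]\otimes I_m.\]
Let $\sigma=\on{diag}(1,-1)\in\mr{Sp}(2)$, and let $\eta$ be the character dual to $\sigma$. The group $U=V_0'\times\langle\sigma\rangle\times\Delta_m$ lies in both $\Gamma_0$ and $\Gamma_1$. So the two components of a class in $\cA$ agree on $U$. Put
\[P(X)=P_{V_0'}(X)=X^4+v_2X^2+v_3X,\qquad y=P(\eta),\qquad N_i=P(\eta_i)^2+yP(\eta_i).\]

The $n$ roots defining $I_n\subset A_0$ restrict to $P(\eta_i)$ and $P(\eta_i)+y$. These are the roots of $F(X^2+yX)$, where $F$ has roots $N_i$. Hence the restriction of $A_0$ to $U$ is $\mr{id}\otimes\rho$, with $\rho$ as in Lemma \ref{two} and $I_m$ formed from the $N_i$.

The roots defining $I_m\subset A_1$ restrict to $N_i^2$. The five-dimensional representation restricts to the trivial character plus the characters $\eta+\chi$, for $\chi\in V_0'^{\vee}$. Its total Stiefel--Whitney class is $P(1+\eta)=1+v_2+v_3+y$. Thus $v_4\mapsto y$ and $v_5\mapsto0$. So $A_1\simeq k[v_2,v_3]\otimes Q[v_5]$, and restriction to $U$ is reduction modulo $v_5$.

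Therefore $\cA$ embeds in $k[v_2,v_3]\otimes(I_n\times_QQ[v_5])$. By Lemma \ref{two}, this ring is $k[v_2,v_3]\otimes C_n$.
\end{proof}

This proves the existence part of Theorem \ref{main}. Indeed, Lemma \ref{dr} handles de Rham cohomology. The groups $\mr{PGL}_n$ and $\mr{PSO}_n$ are covered by \cite[Theorems 9.2 and 11.1]{Tot} for odd $n$, and by \cite[Theorem 1.5]{KS} for $n\equiv2\pmod4$. Finally, $\mr{PGL}_4=\mr{PSO}_6$ and $\mr{PSO}_4=\mr{SO}_3\times\mr{SO}_3$.

\section{Minimal primes in Hodge cohomology}\label{sec:min}

The next lemma adapts the argument of Quillen and Venkov \cite{QV}. For more general results of this kind see Lau \cite{Lau}.

\begin{lemma}\label{nil}
Let $\mf t$ be a finite-dimensional $k$-representation of a finite group $W$. Suppose that $x\in H^*(W,\cO(\mf t))$ maps to zero in $H^*(E,k)\otimes\cO(\mf t^E)$ for every elementary abelian $2$-subgroup $E$. Then $x$ is nilpotent.
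\end{lemma}

\begin{proof}
Write $\cO=\cO(\mf t)$ and use induction on $|W|$. By transfer we may assume that $W$ is a nontrivial $2$-group. For each nonzero $\chi\in H^1(W,k)$, a power of $x$ vanishes on $\ker\chi$, so it is divisible by $\chi$ by the Gysin sequence. Hence a power of $x$ is divisible by $e=\prod_{\chi\neq0}\chi$. If $W$ is not elementary abelian, then $e$ is nilpotent by Serre's theorem \cite{Se1}. Otherwise it suffices to show that $x$ is nilpotent after inverting $e$.

Let $J$ be the ideal of $\mf t^W$. Choose linear generators of $J$ on which $W$ acts unitriangularly. Their norms $y_1,\dots,y_c$ form a regular sequence of invariants, generating an ideal with radical $J$.

The stabilizer of a geometric point $t\notin\mf t^W$ lies in some $\ker\chi$. Take $\sigma\notin\ker\chi$. There is $F\in\cO^{\ker\chi}$ with $(F+\sigma F)(t)\ne0$, and $(F+\sigma F)\chi$ is the coboundary of $F$. So the annihilator of $e$ in $\cO^W$ has no zeros outside $\mf t^W$. It therefore contains all $y_i^N$ for some $N$. By the long exact sequences for multiplication by the $y_i^N$, the map
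\[H^*(W,\cO)[e^{-1}]\to H^*(W,\cO/(y_1^N,\dots,y_c^N))[e^{-1}]\]
is injective. Now $x$ comes from $H^*(W,J)$, so $x^j$ comes from $H^*(W,J^j)$. For large $j$ it therefore maps to zero.
\end{proof}

Let $G$ be split adjoint, with maximal torus $T$ and Weyl group $W$. For an elementary abelian $2$-subgroup $E\subset W$, let $\mf p_E$ be the kernel of
\[\cH(G)\to H^*(N(T),\cO(\mf t))=H^*(W,\cO(\mf t))\to H^*(E,k)\otimes\cO(\mf t^E).\]
It is a prime ideal which depends only on the conjugacy class of $E$. Call $E$ \emph{regular} if no root vanishes identically on $\mf t^E$.

\begin{prop}\label{minimal}
If $E$ is regular, there is an elementary abelian $E'\supset E$ with $\mf t^{E'}=\mf t^E$ such that $\mf p_{E'}$ is a minimal prime of $\cH(G)$ contained in $\mf p_E$.
\end{prop}

\begin{proof}
Let $\delta\in\cO(\mf g)^G$ be the coefficient of $X^{\dim T}$ in the characteristic polynomial of $\on{ad}$. On $\mf t$ it is the product of the roots. The map $G\times^{N(T)}\mf t_\delta\to\mf g_\delta$ between the loci $\delta\ne0$ is \'etale. It is surjective by the Jordan decomposition, since semisimple elements are conjugate into $\mf t$ and the centralizer of $t\in\mf t_\delta$ in $\mf g$ is $\mf t$. It is injective because $C_G(t)^\circ=T$. Hence
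\[\cH(G)[\delta^{-1}]=H^*(W,\cO(\mf t))[\delta^{-1}].\]
By Lemma \ref{nil}, every minimal prime contained in $\mf p_E$ has the form $\mf p_{E'}$ with $E'$ regular.

Intersect the inclusion $\mf p_{E'}\subset\mf p_E$, localized at $\delta$, with $H^*(W,k)$. By \S\ref{ssec:ea} we may assume that $E\subset E'$, so $\mf t^{E'}\subset\mf t^E$. Intersecting instead with $\cO(\mf t)^W$ gives $\dim\mf t^{E'}\ge\dim\mf t^E$.
\end{proof}

For $G=\mr{PGL}_n$ and $2^s\mid n$, let $E_s\subset\Sigma_n$ be an elementary abelian group of rank $s$ acting freely. Put $\mf p_s=\mf p_{E_s}\subset C_n$. Restricting to the polynomials $f=F\circ h$ and to the subgroup $K_s=\ker h$, we obtain from \eqref{Ks} a map
\begin{equation}\label{Ss}
C_n\to S_s:=k[D_0,\dots,D_{s-1},z_0,\dots,z_{s-1}]\otimes I_{n/2^s}.
\end{equation}

\begin{prop}\label{comp}
Assume that $n\ne2^{s+1}$. Then $\mf p_s$ is a minimal prime of $C_n$ and is the kernel of \eqref{Ss}. Moreover, $(C_n/\mf p_s)^\dagger$ is the perfection of $S_s$. In particular $\dim C_n/\mf p_s=2s+n/2^s-1$.
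\end{prop}

\begin{proof}
Here $\mf t$ is the space of $n$-tuples modulo translation. A permutation fixing a tuple with distinct entries translates all the entries by the same amount. So every regular subgroup acts freely, and is conjugate to some $E_{s'}$.

The space $\mf t^{E_s}$ consists of the tuples $(y_i+\phi(e))_{i,e}$ with $\phi\colon E_s\to\Ga$ additive. Its dimension is $s+n/2^s-1$, which is larger than $\dim\mf t^{E_{s'}}$ for every $s'>s$. So $\mf p_s$ is minimal by Proposition \ref{minimal}.

The characteristic polynomial of such a tuple is $F\circ h$, where $h=\prod_e(X+\phi(e))$ and $F$ has roots $h(y_i)$. The group $E_s$ maps to $K_s$ by $\phi$. So the map defining $\mf p_s$ factors through \eqref{Ss}. The map $S_s\to H^*(E_s)\otimes\cO(\mf t^{E_s})$ is injective: every pair $(h,F)$ occurs, and for injective $\phi$ the images $\phi^{2^j}$ of the $z_j$, $j<s$, form a basis of $H^1$.

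The ring $S_s$ is normal, and it is finite over $C_n/\mf p_s$ because $\cO(\mf t^{E_s})$ is finite over $I_n$. Since $\deg F\ne2$, the stabilizer of a generic $F\circ h$ is exactly $\ker h$. So the class of $F\circ h$ modulo translation determines $h$ and the class of $F$. Hence the extension of fraction fields is purely inseparable, which proves the remaining claim.
\end{proof}

\section{Non-isomorphism when $4$ divides $n$}\label{sec:non}

Suppose that $4\mid n$ and $G\ne\mr{PGL}_4,\mr{PSO}_4$. Assume that
\[\Phi\colon\cH(G)_{\mr{red}}\to\cA(G)_{\mr{red}}\]
is an isomorphism of graded rings. We derive a contradiction for each family. We need the following variant of a theorem of Serre \cite{Se2}, whose proof we follow. A \emph{reflection} is a linear map fixing a hyperplane pointwise.

\begin{lemma}\label{purity}
Let $W\subset\mr{GL}(V)$ be a finite group. If the perfection of $\cO(V)^W$ is isomorphic to that of a polynomial ring, then the stabilizer of every $x\in V(\overline k)$ is generated by reflections.
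\end{lemma}

\begin{proof}
Let $W'\subset W_x$ be the subgroup generated by reflections, and let $V_{(x)}$ be the strict henselization at $x$. The connected cover $V_{(x)}/W'\to V_{(x)}/W_x$ is \'etale outside a closed subset of codimension at least two. Its target has the same perfection as a regular strictly henselian scheme. Perfection does not change the \'etale site, so the cover is trivial by purity of the branch locus.
\end{proof}

\subsection{Projective orthogonal group}
Let $n=4m$ with $m\ge2$. The space $BG(\C)$ is simply connected, with $\pi_2=(\Z/2)^2$ and $\pi_3=0$. So $\on{Sq}^1\colon\cA^2\to\cA^3$ is an isomorphism of two-dimensional spaces. Minimal primes $\mf q$ of $\cA$ are stable under $\on{Sq}^1$. Therefore
\begin{equation}\label{sq}
\mf q\cap\cA^2\ne0\quad\Longrightarrow\quad\dim(\cA/\mf q)^3\le1 .
\end{equation}
We show that $\cH(G)$ has a minimal prime which violates this.

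The character lattice is $X^*(T)=\{\sum\nu_ie_i\in\Z^{2m}:\sum\nu_i\text{ even}\}$. A weight $\varpi$ of the simply connected cover defines a central extension $\tilde G_\varpi$ of $G$ by $\Gm$. Its character lattice is $\{(\nu,j):\nu\equiv j\varpi\bmod X^*(T)\}$. The sequence $0\to\mf g^\vee\to\tilde{\mf g}_\varpi^\vee\to k\to0$ defines a class $x_\varpi\in\cH^3(G)$. This class restricts to the cocycle $w\mapsto w\varpi-\varpi$ of $W$.

The differential of the character $(0,2)$ of $\tilde G_{e_1}$ vanishes on $\on{Lie}\Gm$. So it defines a class $\zeta\in(\mf g^\vee)^G=\cH^2(G)$. Its restriction to $\mf t$ is $2e_1\in X^*(T)/2X^*(T)$, which is nonzero. Hence $\zeta$ is not nilpotent.

Let $E\subset W$ be generated by $\sigma=(12)(34)\cdots$ and the elements $\sigma_i$, $1\le i\le m$, where $\sigma_i$ changes the signs of $e_{2i-1}$ and $e_{2i}$. Since $(\sigma_1-1)(e_1+e_3)=-2e_1$, the function $\zeta$ vanishes on $\mf t^E$. The hyperplane $\zeta=0$ consists of the tuples $(t_1,\dots,t_{2m})$ modulo translation. On it, sign changes act trivially and the roots are the functions $t_i+t_j$. Inside it, $\mf t^E$ is the locus where all the sums $t_{2i-1}+t_{2i}$ have a common value $t$. So $E$ is regular.

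Put $\varpi=\frac12\sum e_i$. In $\on{Hom}(E,(\mf t^E)^\vee)$, the two classes restrict as
\[x_{e_1}\colon\ \sigma\mapsto t,\ \sigma_i\mapsto0;\qquad\qquad x_\varpi\colon\ \sigma\mapsto0,\ \sigma_i\mapsto t.\]
Proposition \ref{minimal} now gives a minimal prime which contains $\zeta$, and modulo which $x_{e_1}$ and $x_\varpi$ are linearly independent. Its image under $\Phi$ contradicts \eqref{sq}.

\subsection{Projective symplectic group}\label{ssec:sp}
Write $n=2^rm$ with $r\ge2$ and $m$ odd. By Propositions \ref{hodge} and \ref{comp}, the ideal $\mf p=\mf p_r\cH(G)$ is a minimal prime. Moreover, $(\cH(G)/\mf p)^\dagger$ is the perfection of a polynomial ring in $2r+m+1$ variables.

So $\Phi(\mf p)=\mf q_{\Gamma_s}$ for some $s$ with $2s+n/2^s=2r+m$. This equation reads $m(2^{r-s}-1)=2(r-s)$, and parity forces $s=r$. By Lemma \ref{purity}, all point stabilizers of $W(\Gamma_r)$ are generated by reflections. Taking a generic point, the same holds for the pointwise stabilizer of any subspace of $\Gamma_r$.

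As $r\ge2$, the quadratic space $V'_r$ contains a totally singular plane $L$. The pointwise stabilizer of $L^\perp\times\Delta_m$ in $W(\Gamma_r)$ surjects onto that of $L^\perp$ in $\on{Aut}V'_r$. The latter group consists of the maps $1+\psi$ with $\psi\colon V'_r/L^\perp=L^\vee\to L$ alternating. It has order two, and for its nontrivial element $\psi$ has rank two. So every reflection maps to the identity under this surjection, a contradiction.

\subsection{Projective linear group}
Here $4\mid n$ and $n\ge8$. In symplectic coordinates $a_l,b_l$ on $V_s$, put $\xi_j=\sum_l(a_l^{2^j}b_l+a_lb_l^{2^j})$. By the theorem of Carlisle and Kropholler \cite[Theorem 8.3.11]{Ben}, the ring $H^*(V_s)^{\on{Aut}V_s}$ is generated by $\xi_1,\dots,\xi_{2s-1}$ and the Dickson invariants of degrees $2^{2s}-2^i$, $s\le i<2s$. For $s=2$, write $c_8,c_{12}$ for these Dickson invariants. The only relation is then
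\begin{equation}\label{CK}
\xi_3^2+c_8\xi_2^2+c_{12}\xi_1^2+\xi_1(\xi_1^2\xi_3+\xi_2^3+\xi_1^5)=0 .
\end{equation}
For $s=1$ the ring is $k[v,\xi]$, where $P_{V_1}(X)=X^4+vX^2+\xi X$. On $V_1$ we have $\xi_{j+2}=v^{2^j}\xi_{j+1}+\xi^{2^j}\xi_j$, with $\xi_0=0$. Hence
\begin{equation}\label{xi}
\xi_1=\xi,\quad\xi_2=\xi v,\quad\xi\mid\xi_j\text{ for all }j,\quad\xi_5\equiv\xi v^{15}+\xi^3v^{12}\pmod{\xi^5}.
\end{equation}

The minimal prime $\mf p_1$ has dimension $n/2+1$. The group $\Gamma_s$ has this rank only if $s=1$, or if $(s,n)=(2,8)$. Indeed, $s=0$ would give $n=4$, and for $s\geq2$ the number $2^{s-1}-1$ would have to divide $s-1$. For $n=8$ the group $\Gamma_2$ is not maximal. So $\Phi(\mf p_1)=\mf q_{\Gamma_1}$.

By \eqref{inv}, the only nonzero invariants on $\Gamma_1$ in degrees $3$ and $5$ are $\xi$ and $\xi v$. Modulo $\mf p_1$ we have $z_j=z_0D_0^{2^j-1}\neq0$. Therefore
\begin{equation}\label{phiz}
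\Phi(z_j)|_{\Gamma_1}=\xi v^{2^j-1}\qquad\text{for all }j.
\end{equation}

\smallskip\noindent\textit{The case $8\mid n$.}
We have $V_1\subset V_3\subset\mr{PU}(n)$. The restriction of $\Phi(z_4)$ to $V_3$ is an invariant of degree $33$. The Dickson generators have degrees $32$, $48$ and $56$, so this restriction is a polynomial in $\xi_1,\dots,\xi_5$.

A monomial of degree $33$ in the $\xi_j$ has an odd number of factors. It cannot have three, since $30$ is not a sum of three powers of $2$. By \eqref{xi}, $\Phi(z_4)|_{V_1}$ is thus congruent modulo $\xi^5$ to $0$ or to $\xi v^{15}+\xi^3v^{12}$. This contradicts \eqref{phiz}.

\smallskip\noindent\textit{The case $n=4m$ with $m\ge3$ odd.}
Apply the invariants $\theta_4,\theta_6$ of Lemma \ref{bock} to the approximate root $g$ in \eqref{root}. This gives classes in $C_n$ of degrees $8$ and $12$.

In $S_2$ we have $g=X^4+D_1X^2+D_0X+\text{const}$. In $S_1$ we have $g=h^2+yh+\text{const}$, where $h=X^2+D_0X$ and $y=w_1\in I_{2m}$. Hence
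\begin{equation}\label{rels}
z_2^2=\theta_4z_1^2+\theta_6z_0^2\pmod{\mf p_2},\qquad \theta_4=D_0^4+y^2\ \text{ in }S_1.
\end{equation}

The parity argument of \S\ref{ssec:sp} gives $\Phi(\mf p_2)=\mf q_{\Gamma_2}$. So the image under $\Phi$ of the first relation holds on $V_2$. By \eqref{phiz}, the classes $\Phi(z_0)$ and $\Phi(z_1)$ restrict on $V_2$ to $\xi_1$ and $\xi_2$, and $\Phi(z_2)$ restricts to $\xi_3$ or $\xi_3+\xi_1^3$. The restriction of $\Phi(\theta_4)$ is a linear combination of $c_8$ and $\xi_1\xi_2$. Comparing the relation with \eqref{CK} modulo $\xi_1^2$, we find
\[\Phi(\theta_4)|_{V_2}=c_8+\xi_1\xi_2 .\]
Since $P_{V_2}$ restricts to $P_{V_1}^4$, this gives $\Phi(\theta_4)|_{V_1}=v^4+\xi^2v$.

By \eqref{inv}, the invariants of degree $8$ on $\Gamma_1$ are spanned by $v^4$, $\xi^2v$, $v^2y$ and $y^2$, where now $y=P_{V_1}(\sum\eta_i)$. Restriction to $\Gamma_1$ factors through the product of $V_1$ with a torus, so it involves the $\eta_i$ only through their squares. Thus $v^2y$ does not occur in $\Phi(\theta_4)$. The term $y^2$ does occur, because $z_0,z_1,\theta_4$ are algebraically independent modulo $\mf p_1$. Hence
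\[\Phi(\theta_4)|_{\Gamma_1}=v^4+\xi^2v+y^2.\]

By Proposition \ref{comp} and \S\ref{ssec:ea}, $\Phi$ induces an isomorphism from the perfection of $k[D_0,z_0]\otimes I_{2m}$ to that of $k[v,\xi]\otimes I_{2m}$. By \eqref{phiz} and \eqref{rels}, it satisfies
\[z_0\mapsto\xi,\qquad D_0\mapsto v,\qquad y^2\mapsto y^2+\xi^2v.\]
Setting $z_0=D_0=1$ and $y=0$ in the source, we conclude that $I_{2m}/(y)$ and $I_{2m}/(y-1)$ have isomorphic perfections.

By Lemma \ref{two}(2), the first ring lies between a polynomial ring and its subring of squares. The second is the ring of invariants of a linear involution whose fixed space has codimension $m-1\ge2$. This contradicts Lemma \ref{purity} and completes the proof of Theorem \ref{main}.\qed

\begin{thebibliography}{KP21}

\bibitem[AM73]{AM} S. S. Abhyankar and T. T. Moh. Newton--Puiseux expansion and generalized Tschirnhausen transformation I. \emph{J. Reine Angew. Math.} 260 (1973), 47--83.

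\bibitem[Ben93]{Ben} D. J. Benson. \emph{Polynomial invariants of finite groups}. London Math. Soc. Lecture Note Series 190, 1993.

\bibitem[BL21]{BL} B. Bhatt and S. Li. Totaro's inequality for classifying spaces. arXiv:2107.04111.

\bibitem[Gri91]{Gri} R. L. Griess. Elementary abelian $p$-subgroups of algebraic groups. \emph{Geom. Dedicata} 39 (1991), 253--305.

\bibitem[KM75]{KM} A. Kono and M. Mimura. Cohomology mod $2$ of the classifying space of $PSp(4n+2)$. \emph{Publ. Res. Inst. Math. Sci.} 11 (1975/76), 535--550.

\bibitem[KP21]{KP} D. Kubrak and A. Prikhodko. $p$-adic Hodge theory for Artin stacks. arXiv:2105.05319.

\bibitem[KS22]{KS} D. Kubrak and F. Scavia. Eilenberg--Moore spectral sequence and Hodge cohomology of classifying stacks. arXiv:2208.13551.

\bibitem[Lau21]{Lau} E. Lau. The Balmer spectrum of certain Deligne--Mumford stacks. arXiv:2101.01446.

\bibitem[Pet25]{Pet} A. Petrov. Decomposition of de Rham complex for quasi-$F$-split varieties. arXiv:2502.13356.

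\bibitem[Pri19]{Pri} E. Primozic. Computations of de Rham cohomology rings of classifying stacks at torsion primes. arXiv:1909.13413.

\bibitem[Qui71]{Qui} D. Quillen. The spectrum of an equivariant cohomology ring I, II. \emph{Ann. of Math.} 94 (1971), 549--602.

\bibitem[QV72]{QV} D. Quillen and B. B. Venkov. Cohomology of finite groups and elementary abelian subgroups. \emph{Topology} 11 (1972), 317--318.

\bibitem[Ser65]{Se1} J.-P. Serre. Sur la dimension cohomologique des groupes profinis. \emph{Topology} 3 (1965), 413--420.

\bibitem[Ser68]{Se2} J.-P. Serre. Groupes finis d'automorphismes d'anneaux locaux r\'eguliers. \emph{Colloque d'Alg\`ebre (Paris, 1967)}, Exp. 8, 1968.

\bibitem[Tod87]{Tod} H. Toda. Cohomology of classifying spaces. In \emph{Homotopy theory and related topics}, Adv. Stud. Pure Math. 9 (1987), 75--108.

\bibitem[Tot18]{Tot} B. Totaro. Hodge theory of classifying stacks. \emph{Duke Math. J.} 167 (2018), 1573--1621.

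\bibitem[Yu11]{Yu} J. Yu. Elementary abelian $2$-subgroups of compact Lie groups. arXiv:1108.2398.

\end{thebibliography}

\end{document}
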